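\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\wD}{\widetilde\Delta}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{A short proof of the uniform bounds for robust mean estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Minsker's uniform deviation bound for Huber-type M-estimators applied to block averages.
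The original proof controls the expected score by a non-uniform Berry--Esseen inequality, followed by a case analysis of Gaussian integrals.
We replace both steps by one identity, obtained from Stein's equation. Its main term is bounded by Jensen's inequality and its remainder by a Taylor expansion.
No normal approximation theorem is used, and no moment or smoothness assumption is added.
The versions for U-statistics and for contaminated samples follow in a few lines.
We also show that the expected supremum in the original statement has to be read as a two-sided quantity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X_1,\ldots,X_N$ be independent copies of a random element $X$ with law $P$, and let $\F$ be a class of real-valued measurable functions.
We wish to estimate all the means $Pf:=\E f(X)$, $f\in\F$, at once, knowing only that the variances are bounded.
In this generality the sample mean $P_Nf:=\frac1N\sum_{i=1}^N f(X_i)$ obeys only polynomial tail bounds, even for a single function.
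Exponential bounds are achieved by the median-of-means estimator \cite{NY} and by Catoni's estimator \cite{Catoni}.
Huber's M-estimator \cite{Huber} applied to block averages, studied in \cite{MS}, has features of both.
Minsker \cite{Minsker} bounded its error uniformly over $\F$ in terms of the expected supremum of the ordinary empirical process.

The estimator is a zero of a monotone random function, the score, whose fluctuations are handled by standard tools.
The part specific to the theorem, which occupies most of the original proof, is a lower bound for the \emph{expectation} of the score.
We obtain this bound directly, without passing through the Gaussian distribution.

\subsection{Notation and organization of the paper.}

We write $\sigma^2(f)=\Var f(X)$ and assume that $\sigma(\F):=\sup_{f\in\F}\sigma(f)$ is finite.
The indicator of an event is $I\{\cdot\}$.
To avoid questions of measurability we take $\F$ countable. This matters only in Facts \ref{fact:tal} and \ref{fact:contr}, which hold equally for separable processes.
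Statements in \cite{Minsker} are numbered as in the arXiv preprint.

Section \ref{sec:construction} defines the estimators, states the theorem and compares the two proofs.
Section \ref{sec:adversary} concerns outliers.
The proofs are in section \ref{sec:proofs}.
They use two textbook inequalities, which are proved for completeness in section \ref{sec:supplement}.

\section{Construction of the estimators.}
\label{sec:construction}

The conditions on the loss are those of \cite{Minsker}. Huber's loss satisfies them.

\begin{assumption}
\label{ass:1}
The function $\rho:\R\to\R$ is even, convex and continuously differentiable. Its derivative $\psi:=\rho'$ equals $x$ on $[-1,1]$ and is constant on $[2,\infty)$, and $x-\psi(x)$ is nondecreasing.
\end{assumption}

\noindent Thus $\psi$ is odd, nondecreasing and $1$-Lipschitz, and $|\psi|\le2$.
Let $N=nk$, and fix a partition of $\{1,\ldots,N\}$ into blocks $B_1,\ldots,B_k$ of size $n$.
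Put $\bar\theta(f;B)=\frac1n\sum_{i\in B}f(X_i)$.
For a scale $\Delta>0$, let $\wh\theta^{(k)}(f)$ be any minimizer of
\begin{equation}
\label{eq:est}
\theta\mapsto\sum_{j=1}^k\rho\left(\sqrt n\,\frac{\bar\theta(f;B_j)-\theta}{\Delta}\right).
\end{equation}

\subsection{Main results.}

The bias of the estimator is measured as follows. With $m(u):=\min(u^2,|u|^3)$, set
\[
g_f(t,n):=n\,\E\,m\left(\frac{f(X)-Pf}{\sqrt n\,(\sigma(f)+t)}\right),
\qquad
G_f(n,\Delta):=\int_0^\infty g_f\left(\Delta\left(\tfrac12+u\right),n\right)du .
\]
Splitting the expectation according to whether the argument of $m$ exceeds $1$ in absolute value gives the two-term expression for $g_f$ in \cite{Minsker}.
That expression carries a large absolute constant as a factor, which we have set to $1$. A larger factor would only weaken the theorem.
The size of the class enters through
\[
\cE_N:=\max\Big(\E\sup_{f\in\F}(P_N-P)f,\ \ \E\sup_{f\in\F}(P-P_N)f\Big).
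\]
Finally, let $\wD:=\max(\Delta,\sigma(\F))$ and, for $s>0$,
\begin{equation}
\label{eq:gamma}
\gamma:=\frac1\Delta\left(\sqrt n\,\cE_N+\sigma(\F)\sqrt{\frac sk}\right)+\sup_{f\in\F}G_f(n,\Delta)+\frac sk .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{Minsker}}]
\label{th:main}
Let Assumption \ref{ass:1} hold. There are absolute constants $c,C>0$ such that, whenever $\gamma\le c$, with probability at least $1-2e^{-s}$,
\[
\sup_{f\in\F}\big|\wh\theta^{(k)}(f)-Pf\big|\le\frac{C\wD\gamma}{\sqrt n}
=C\left[\frac{\wD}{\Delta}\left(\cE_N+\sigma(\F)\sqrt{\frac sN}\right)
+\wD\left(\sqrt n\,\frac sN+\frac{\sup_{f\in\F}G_f(n,\Delta)}{\sqrt n}\right)\right].
\]
One can take $C=1600$ and $c=1/6400$.
\end{theorem}

\begin{remark}
\label{rem:sign}
The statement printed in \cite{Minsker} has $\E\sup_f(P_N-P)f$ in place of $\cE_N$.
The two agree when $\F=-\F$ and when $\F$ is a single function, and always $\cE_N\le\E\sup_f|(P_N-P)f|$.
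For general classes both signs are needed: they arise in the desymmetrization step, and the one-sided statement is false.
To see this, let $X$ be uniform on $\{1,\ldots,N^2\}$, let $\F$ consist of the functions $-I\{\cdot\in A\}$ with $|A|=N$, and take $n=\Delta=s=1$.
Then $\sup_f(P_N-P)f\le1/N$, $\sigma^2(f)\le1/N$ and $G_f(1,1)\le2\sigma^2(f)$, so the one-sided bound would be of order $1/N$.
But some $A$ contains the whole sample, and for it $\wh\theta^{(k)}(f)=-1$ while $Pf=-1/N$.
\end{remark}

The dependence on the partition can be removed.
For any $n\le N$, put $k=\lfloor N/n\rfloor$, and let $\widetilde\theta^{(k)}(f)$ minimize the sum \eqref{eq:est} extended over \emph{all} subsets $B\subseteq\{1,\ldots,N\}$ of size $n$.

\begin{theorem}[{\cite[Theorem 2.2]{Minsker}}]
\label{th:U}
Under Assumption \ref{ass:1} and with the same constants, if $\gamma\le c$, then $\sup_{f\in\F}|\widetilde\theta^{(k)}(f)-Pf|\le C\wD\gamma/\sqrt n$ with probability at least $1-2e^{-s}$.
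\end{theorem}

\subsection{Discussion and comparison with existing proofs.}

Uniform bounds are known for other robust estimators, including Catoni's estimator \cite{BJL}, the median of means \cite{LM} and trimmed means \cite{OR}.
For Theorem \ref{th:main} itself, the only argument we know is that of \cite{Minsker}.
The later paper \cite{MM} builds on it, and \cite{Minsker2} adapts it to prove a variant with polynomial confidence.

We keep two ingredients of \cite{Minsker}: the reduction to the sign of the score, and the control of its fluctuations by Talagrand's inequality and contraction.
The treatment of the expected score is different.
In \cite{Minsker} it is first compared with its Gaussian counterpart, by integrating the non-uniform Berry--Esseen inequality of Chen and Shao \cite{CS} over level sets (Lemma 4.2 there).
The Gaussian expectation is then bounded from below by splitting $\psi$ into two parts and computing separately for $\Delta\ge\sigma(f)$ and $\Delta<\sigma(f)$ (Lemmas 4.3, 5.1 and 5.2 there).
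All of this, the theorem of Chen and Shao included, is replaced by Lemma \ref{lem:mean} below.

That lemma starts from Stein's equation $\psi(x)=xH(x)-v^2H'(x)$, where $v^2$ is the variance of a normalized block sum $S$.
We solve the equation for the unshifted function $\psi$, but evaluate it at the shifted point $S+z$.
This produces the term $z\,\E H(S+z)$, which supplies the slope of the expected score, and a remainder, which is the bias.
Since $\psi$ is odd, $H$ is simply an average of values of $\psi(r)/r$, and all the bounds needed can be read off from this formula.
In particular, the fact that $\psi$ is linear near the origin turns into an extra factor in the bound for $H''$.
Together with Markov's inequality, this factor does the job of the non-uniformity in the Berry--Esseen bound.

Stein's equation and the leave-one-out expansion in Step 3 of the lemma are classical \cite{Stein,CGS}, and \cite{CS} is itself proved by Stein's method.
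Our formula for $H$ is a change of variables in the usual solution. For non-uniform bounds on such solutions in general, see \cite{Gaunt}.
What we contribute is the use of this one function for both the slope and the bias.

\section{Contamination with outliers.}
\label{sec:adversary}

Suppose that an adversary who sees the sample replaces at most $\cO$ of the $N$ observations by arbitrary points, and that $\wh\theta^{(k)}$ is computed from the result.
In \cite[section 3]{Minsker} the outliers are instead added to the sample, and the blocks free of outliers are taken to be i.i.d.
When the positions of the added points do not depend on the data, this is a special case: regard each of them as replacing a fictitious clean observation.

\begin{theorem}[{cf. \cite[Theorem 3.1]{Minsker}}]
\label{th:out}
Under Assumption \ref{ass:1} and with the same constants, if $\gamma+\cO/k\le c$, then with probability at least $1-2e^{-s}$,
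\[
\sup_{f\in\F}\big|\wh\theta^{(k)}(f)-Pf\big|\le\frac{C\wD}{\sqrt n}\left(\gamma+\frac{\cO}{k}\right).
\]
\end{theorem}

\section{Proofs.}
\label{sec:proofs}

Define the normalized block sums and the score by
\[
S_j(f):=\frac{1}{\Delta\sqrt n}\sum_{i\in B_j}\big(f(X_i)-Pf\big),
\qquad
\Psi_f(z):=\frac1k\sum_{j=1}^k\psi\big(S_j(f)+z\big).
\]
We use two standard facts.
The first is Talagrand's inequality \cite{Talagrand} in the form given by Bousquet \cite{Bousquet} and by Klein and Rio \cite{KR}, with cruder constants.
The second combines symmetrization and contraction \cite{LT}.

\begin{fact}
\label{fact:tal}
Let $\eta_1,\ldots,\eta_k$ be independent centered processes indexed by $\F$, with $|\eta_j(f)|\le M$ and $\E\eta_j^2(f)\le\tau^2$. Then $Z:=\sup_f\sum_j\eta_j(f)$ satisfies
\begin{equation}
\label{eq:mgf}
\log\E e^{\lambda Z}\le2\lambda\,\E Z+2\lambda^2k\tau^2,\qquad 0\le\lambda\le\frac1{4M}.
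\end{equation}
By Chernoff's bound with $1/\lambda=4M+\tau\sqrt{2k/s}$, it follows that $Z\le2\,\E Z+\tau\sqrt{8ks}+4Ms$ with probability at least $1-e^{-s}$.
\end{fact}

\begin{fact}
\label{fact:contr}
Let $\zeta_1,\ldots,\zeta_k$ be independent integrable processes indexed by $\F$, let $\eps_1,\ldots,\eps_k$ be independent random signs, independent of them, and let $h$ be $1$-Lipschitz. Then
\[
\E\sup_f\sum_j\big(\E h(\zeta_j(f))-h(\zeta_j(f))\big)\le2\,\E\sup_f\sum_j\eps_j\zeta_j(f).
\]
\end{fact}

\subsection{Proof of Theorem \ref{th:main}.}
\label{sec:proof-main}

Put $t=1600\gamma\le1/4$ and $z=t\wD/\Delta$.
By Lemmas \ref{lem:mean} and \ref{lem:fluct} below, with probability at least $1-e^{-s}$,
\begin{equation}
\label{eq:positive}
\Psi_f(z)\ge\frac t3-512\gamma-16\gamma>0\qquad\text{for all }f\in\F .
\end{equation}
The function $\Psi_f$ is nondecreasing, and it vanishes at $\sqrt n\,\big(Pf-\wh\theta^{(k)}(f)\big)/\Delta$ by the first-order condition for \eqref{eq:est}.
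This point therefore lies to the left of $z$. That is, $Pf-\wh\theta^{(k)}(f)<t\wD/\sqrt n$ for all $f\in\F$.
Applying the same argument to $-\F$, which has the same $\gamma$, bounds $\wh\theta^{(k)}(f)-Pf$. \qed

\begin{lemma}
\label{lem:mean}
For all $f\in\F$ and $0\le t\le1/4$,
\[
\E\,\Psi_f\big(t\wD/\Delta\big)\ge\frac t3-512\,G_f(n,\Delta).
\]
\end{lemma}

\begin{proof}
Write $S:=S_1(f)=\xi_1+\cdots+\xi_n$, where the $\xi_i$ are independent copies of $\xi:=(f(X)-Pf)/(\Delta\sqrt n)$. Put
\[
v:=(\E S^2)^{1/2}=\sigma(f)/\Delta,\qquad a:=\max(1,v),\qquad z:=ta .
\]
Since $a\le\wD/\Delta$ and $\psi$ is nondecreasing, it suffices to bound $\E\psi(S+z)$ from below.
This equals $t$ if $v=0$, so assume $v>0$.

\medskip\noindent\textbf{Step 1: the identity and its main term.}
Let $U$ be a standard exponential variable, independent of the data, and define
\[
q(r):=\frac{\psi(r)}{r},\qquad R_x:=\sqrt{x^2+2v^2U},\qquad H(x):=\E\,q(R_x).
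\]
We have $\Pr(R_x>r)=e^{(x^2-r^2)/(2v^2)}$ for $r\ge|x|$, so
\[
H(x)=\frac1{v^2}\int_{|x|}^\infty\psi(r)\,e^{(x^2-r^2)/(2v^2)}\,dr .
\]
Because $\psi$ is odd, the lower limit can be replaced by $x$. Differentiation then gives
\begin{equation}
\label{eq:stein}
\psi(x)=xH(x)-v^2H'(x),
\end{equation}
and consequently
\[
\E\psi(S+z)=z\,\E H(S+z)+D,\qquad D:=\E\big[SH(S+z)-v^2H'(S+z)\big].
\]
Now $q(r)\ge\min(1,1/r)\ge(1+r^2)^{-1/2}$ for $r>0$, and $\E R_{S+z}^2=z^2+3v^2$. By Jensen's inequality,
\[
z\,\E H(S+z)\ge\frac{z}{\sqrt{1+z^2+3v^2}}\ge\frac z{3a}=\frac t3 .
\]
It remains to show that $|D|\le512\,G_f(n,\Delta)$.

\medskip\noindent\textbf{Step 2: the derivatives of $H$.}
Derivatives of Lipschitz functions are understood almost everywhere.
Both $q$ and $\psi'$ take values in $[0,1]$ and equal $1$ on $(-1,1)$, and $q'(r)=(\psi'(r)-q(r))/r$. Hence, for $r>|x|$,
\[
|q'(r)|\le\frac{I\{r>1\}}{r},\qquad|q(r)-\psi'(x)|\le I\{r>1\}.
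\]
Differentiating $H(x)=\E q(R_x)$ under the expectation gives $|H'(x)|\le\E\big[|x|R_x^{-2}I\{R_x>1\}\big]$.
Since $R_x\ge|x|$ and $\E R_x^{-1}\le\E R_0^{-1}=\sqrt{\pi/2}/v$, we obtain $|H'(x)|\le2/a$ and $|xH'(x)|\le\Pr(R_x>1)$.
By \eqref{eq:stein}, $H'$ is locally Lipschitz and
\begin{equation}
\label{eq:second}
v^2|H''(x)|=\big|xH'(x)+H(x)-\psi'(x)\big|\le2\Pr(R_x>1).
\end{equation}

Let $S':=S-\xi_n$ and $\phi(y):=\E H(S'+z+y)$. For $|y|\le a/4$ we have
\[
\Pr(R_{S'+z+y}>1)\le8v^2/a^2 .
\]
This is trivial if $a=v$. If $a=1$, then $|z+y|\le1/2$, so the event implies $2S'^2+2v^2U>1/2$, and Markov's inequality applies.
Thus \eqref{eq:second} gives $|\phi''|\le16/a^2$ on $[-a/4,a/4]$, while $|\phi'|\le2/a$ everywhere. Together these yield
\begin{equation}
\label{eq:w}
|\phi'(y)-\phi'(0)|\le w(y):=\frac{16}{a}\min\left(1,\frac{|y|}{a}\right),\qquad y\in\R .
\end{equation}

\medskip\noindent\textbf{Step 3: the remainder.}
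The $\xi_i$ are i.i.d., so $\E[SH(S+z)]=n\,\E[\xi\phi(\xi)]$ and $\E H'(S+z)=\E\phi'(\xi)$.
Using $\E\xi=0$ and $v^2=n\,\E\xi^2$, we can write
\[
D=n\,\E\big[\xi\big(\phi(\xi)-\phi(0)-\xi\phi'(0)\big)\big]-n\,\E\xi^2\cdot\E\big[\phi'(\xi)-\phi'(0)\big].
\]
Both $\xi^2$ and $w(\xi)$ are nondecreasing functions of $|\xi|$, so their covariance is nonnegative. By \eqref{eq:w},
\[
|D|\le n\,\E[\xi^2w(\xi)]+n\,\E\xi^2\cdot\E w(\xi)\le2n\,\E[\xi^2w(\xi)]=32\,an\,\E\,m(\xi/a).
\]
On the other hand, $v+\frac12+u\le2a$ for $0\le u\le a/2$, and $m(x/2)\ge m(x)/8$. Therefore
\[
G_f(n,\Delta)=\int_0^\infty n\,\E\,m\left(\frac{\xi}{v+\frac12+u}\right)du\ge\frac{an}{16}\,\E\,m(\xi/a),
\]
and $|D|\le512\,G_f(n,\Delta)$ follows.
\end{proof}

\begin{lemma}
\label{lem:fluct}
For each fixed $z\in\R$, with probability at least $1-e^{-s}$,
\[
\sup_{f\in\F}\big(\E\Psi_f(z)-\Psi_f(z)\big)\le16\gamma .
\]
\end{lemma}

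\begin{proof}
The supremum equals $Z/k$, where $Z$ is as in Fact \ref{fact:tal} with $\eta_j(f)=\E\psi(S_j(f)+z)-\psi(S_j(f)+z)$.
Here $|\eta_j(f)|\le4$ and $\E\eta_j^2(f)\le\E\big(\psi(S_j(f)+z)-\psi(z)\big)^2\le\sigma^2(\F)/\Delta^2$.
By Fact \ref{fact:contr},
\[
\E Z\le2\,\E\sup_f\sum_j\eps_jS_j(f)
\le2\,\E\sup_f\sum_jS_j(f)+2\,\E\sup_f\sum_j\big(-S_j(f)\big)
\le\frac{4k\sqrt n}{\Delta}\,\cE_N .
\]
For the middle inequality, fix the signs, split the sum into the terms with $\eps_j=1$ and those with $\eps_j=-1$, and restore the missing centered terms in each part by Jensen's inequality.
Fact \ref{fact:tal} now shows that, with probability at least $1-e^{-s}$,
\begin{equation}
\label{eq:fluct}
\frac Zk\le\frac{8\sqrt n}{\Delta}\,\cE_N+\frac{\sigma(\F)}{\Delta}\sqrt{\frac{8s}{k}}+\frac{16s}{k},
\end{equation}
which is at most $16\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{th:U}.}

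Following Hoeffding \cite{Hoeffding}, write the new score as the average, over all permutations of the sample, of the score built from the first $k$ consecutive blocks.
Its expectation is unchanged, so Lemma \ref{lem:mean} applies.
The supremum in Lemma \ref{lem:fluct} is now at most an average of copies of $Z/k$.
By convexity, an average of copies of $Z$ also satisfies \eqref{eq:mgf}, so \eqref{eq:fluct} holds with $\cE_{nk}$ in place of $\cE_N$.
Jensen's inequality gives $nk\,\cE_{nk}\le N\cE_N$, and $N\le2nk$, so the bound is still at most $16\gamma$.
The argument of section \ref{sec:proof-main} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:out}.}

At most $\cO$ blocks are altered, so $\Psi_f(z)$ changes by at most $4\cO/k$, for all $f$ and $z$ at once.
Hence the contaminated score is still positive in \eqref{eq:positive} if we take $t=1600(\gamma+\cO/k)$. The rest of section \ref{sec:proof-main} is unchanged. \qed

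\section{Supplementary results.}
\label{sec:supplement}

Nothing in this section is new.
The first proof is Ledoux's entropy method \cite{Ledoux}, along the lines of Rio \cite{Rio} and Bousquet \cite{Bousquet}, shortened by giving up sharp constants.
The second is the usual one.
In both we may assume that $\F$ is finite, by monotone convergence.

For a bounded positive function $Y$ of independent variables $\eta_1,\ldots,\eta_k$, let $\Ent Y=\E[Y\log Y]-\E Y\log\E Y$.
Let $\E_j$ and $\Ent_j$ denote expectation and entropy with respect to $\eta_j$ alone.
We use the subadditivity of entropy \cite[Chapter 4]{BLM}, which states that $\Ent Y\le\sum_j\E\Ent_jY$.

\begin{proof}[Proof of Fact \ref{fact:tal}]
By scaling, let $M=1$.
Let $Z$ be attained at $f_*$, and let $Z_j:=\max_f\sum_{i\ne j}\eta_i(f)$ be attained at $f_j$, chosen independently of $\eta_j$.
With $\delta_j:=Z-Z_j$ and $y_j:=\eta_j(f_j)$,
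\[
-1\le y_j\le\delta_j\le\eta_j(f_*)\le1 .
\]
It follows that $\sum_j\delta_j\le Z$ and $\E_j\delta_j\ge\E_jy_j=0$.
It also follows that $\delta_j^2\le y_j^2+2(\delta_j-y_j)$, whence $\E_j\delta_j^2\le\tau^2+2\,\E_j\delta_j$.
Using $b\log b\ge b-1$, and $xe^x-e^x+1\le x^2$ for $|x|\le1$, we get for $0<\lambda\le1/4$
\[
\Ent_je^{\lambda\delta_j}
\le\E_j\big[\lambda\delta_je^{\lambda\delta_j}-e^{\lambda\delta_j}+1\big]
\le\lambda^2\big(\tau^2+2\,\E_j\delta_j\big)
\le\lambda^2\,\E_j\big[(\tau^2+2\delta_j)e^{\lambda\delta_j}\big].
\]
The last step holds because $\E_je^{\lambda\delta_j}\ge1$ and $\delta_je^{\lambda\delta_j}\ge\delta_j$.
Multiplying by $e^{\lambda Z_j}$, taking expectations and summing over $j$ gives $\Ent e^{\lambda Z}\le\lambda^2\,\E[(k\tau^2+2Z)e^{\lambda Z}]$.
In terms of $L(\lambda):=\log\E e^{\lambda Z}$, this reads $(L/\lambda)'\le k\tau^2+2L'$.
Integration from $0$ yields $(1-2\lambda)L\le\lambda\,\E Z+\lambda^2k\tau^2$. Since $\E Z\ge0$, this implies \eqref{eq:mgf}.
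\end{proof}

\begin{proof}[Proof of Fact \ref{fact:contr}]
Let $\zeta_j'$ be independent copies of the $\zeta_j$. By Jensen's inequality and symmetry, the left side is at most
\[
\E\max_f\sum_j\eps_j\big(h(\zeta_j'(f))-h(\zeta_j(f))\big)\le2\,\E\max_f\sum_j\eps_jh(\zeta_j(f)).
\]
Now remove $h$ from one term at a time, conditioning on everything except the sign of that term. This is allowed because, for any real numbers $A_f$ and $x_f$,
\begin{align*}
2\,\E\max_f\big(A_f+\eps_jh(x_f)\big)
&=\max_{f,g}\big(A_f+A_g+h(x_f)-h(x_g)\big)\\
&\le\max_{f,g}\big(A_f+A_g+|x_f-x_g|\big)=2\,\E\max_f\big(A_f+\eps_jx_f\big).\qedhere
\end{align*}
\end{proof}

\end{document}
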